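# EXACT UNITARITY AND ERROR BOUNDS FOR THE SEMICLASSICAL APPROXIMATION TO QUANTUM COSMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract**

An exact Schrödinger equation is derived from the Wheeler–DeWitt equation for cosmological models with a positive cosmological constant and any finite number of interacting matter and anisotropy modes. It describes the expanding solutions, has a self-adjoint Hamiltonian, and involves no expansion in the gravitational constant. Hamiltonians constructed locally in time are shown to reproduce its propagator with an error exponentially small in the gravitational action. This bound is uniform in time, in the state, and in the matter content. The semiclassical series, in Hermitian form, is proved to be asymptotic to the exact Hamiltonian to all orders. For massless fields in de Sitter space, no order contains a secular term and the remainder stays small for all times. The first correction to the power spectrum is found in closed form.

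# 1 Introduction

The Wheeler–DeWitt equation is of second order and has no external time, whereas matter is observed to obey a unitary Schrödinger equation. How accurately does the one imply the other?

A problem with one degree of freedom shows what kind of answer one may hope for. The WKB series for $\Psi''+L(u)\Psi=0$ generally diverges. The equation nevertheless has exact solutions of WKB form (Milne, 1930),

$$\Psi=R^{-1/2}\exp\Big(-i\int R\,du\Big),\qquad R>0. \tag{1.1}$$

Thus $R^{1/2}\Psi$ evolves unitarily, and for a suitable boundary condition the WKB series is the asymptotic expansion of $R$. In quantum cosmology $L$ contains the matter Hamiltonian. It is then an unbounded operator, and its values at different times do not commute. I shall show that the structure (1.1) survives.

The corrected Schrödinger equation of Kiefer and Singh (1991) is the main result of the review by Kiefer (1994). For a flat universe of volume $a^3$ it reads

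$$i\frac{\partial\chi}{\partial\tau}=H_m\chi-\frac{2\pi G}{\Lambda a^3}H_m^2\chi-i\frac{2\pi G}{\Lambda}\frac{\partial}{\partial\tau}\Big(\frac{H_m}{a^3}\Big)\chi, \tag{1.2}$$

with $\hbar=c=1$. The last term is not Hermitian, and much of the later work concerns it. Bertoni, Finelli, and Venturi (1996) restored the norm by including back reaction. Kiefer and Wichmann (2018) extended the scheme to arbitrary orders and obtained an implicit equation of Riccati type for the Hamiltonian. Chataignier (2020) and Chataignier and Krämer (2021) showed that the corrections are unitary in an inner product defined order by order. The latter authors also found a late-time logarithm in the power spectrum, which raised doubts about the expansion itself. Massar and Parentani (1999) obtained a unitary equation by dropping the coupling between expanding and contracting waves, and argued from saddle points that the neglected amplitudes are exponentially small. Semiclassical time continues to be studied within the WKB expansion (Rosati and Cacciatori, 2026; Semião and Chataignier, 2026).

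Hilbert spaces of exact solutions have been constructed by Wald (1993), Higuchi and Wald (1995), and Mostafazadeh (2002). To my knowledge, however, the series that begins with (1.2) has not been shown to approximate an exact unitary evolution, and no bound on its remainder is known for unbounded, non-commuting matter Hamiltonians. Both are supplied here.

I work with a single Hamiltonian constraint and with the scale factor as the only heavy variable. The formal derivation of (1.2) in superspace neglects derivatives transverse to the classical trajectory, and this leads to the same equation as keeping one heavy variable from the outset (Kiefer and Wichmann, 2018).

Several tools are borrowed. Approximate factorisation of the Klein–Gordon operator by a Riccati equation is used by Gérard and Wrochna (2017). Asymptotic positive-frequency subspaces are constructed there and by Dereziński and Siemssen (2019). Mohamad and Oliver (2018) iterate a Sylvester equation in the non-relativistic limit. Exponential accuracy by optimal truncation comes from adiabatic theory (Nenciu, 1993; Joye and Pfister, 1993). The additional ingredient below is an estimate that turns the problem into one for *bounded* operators, with bounds independent of the matter content.

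Section 2 contains the exact equation. Section 3 compares it with its approximations and treats massless fields in de Sitter space. Section 4 states what remains open.

# 2 Derivation of an exact Schrödinger equation

## 2.1 The Wheeler–DeWitt equation

Let $\Lambda=3H_0^2>0$ and $M=3/4\pi G$. The constraint is

$$\left[(a\partial_a)^2+M^2H_0^2a^6+2Ma^3H_m(a)\right]\Phi=0, \tag{2.1}$$

where $\Phi(a)$ takes values in the Hilbert space $\mathcal V_0$ of all variables other than $a$. With $u=H_0a^3/3$ and $\Phi=u^{-1/2}\Psi$ it becomes

$$\Psi''+L(u)\Psi=0,\qquad L=M^2+2M\rho+b,\qquad \rho=\frac{H_m}{H_0^2a^3},\qquad b=\frac1{4u^2}. \tag{2.2}$$

Primes denote derivatives with respect to $u$. The number $Mu$ is the modulus of the gravitational Hamilton–Jacobi function. WKB time is given by $du=H_0^2a^3d\tau$, so that $\rho\,du=H_m\,d\tau$.

We assume throughout that $L$ is a finite sum

$$L(u)=M^2+\sum_{0\le\nu\le2}u^{-\nu}(A_\nu-\beta_\nu),\qquad \sum_\nu\beta_\nu u_1^{-\nu}\le\frac{M^2}{2} \tag{2.3}$$

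for some $u_1>0$. The $\beta_\nu\ge0$ are numbers. The $A_\nu\geq0$ are closed quadratic forms whose domains have a dense intersection $\mathcal V_1$. Nothing is assumed about their size, spectra, or commutators.

For scalar modes, the kinetic term has $\nu=2$, the gradient term $\nu=2/3$, and any non-negative potential $\nu=0$. Radiation has $\nu=4/3$ and dust $\nu=1$. The anisotropies of diagonal Bianchi models of class A contribute with $\nu=2$ and $\nu=2/3$. The $\beta_\nu$ allow for positive spatial curvature, subtracted zero-point energies, and other factor orderings.

Let $u\ge u_1$. Then $L(u)\ge M^2/2$, and we set $\Omega=L(u)^{1/2}$. For complex $z$ with $|z-u|<u/6$ one has $|(z/u)^{-\nu}-1|\le(6/5)^2-1<1/2$. Since $\sum u^{-\nu}(A_\nu+\beta_\nu)\le L(u)$, the Cauchy–Schwarz inequality gives

$$L(z)=L(u)+\Omega B(z)\Omega,\qquad \|B(z)\|\le\tfrac12, \tag{2.4}$$

with $B$ holomorphic. All the estimates of this section come from (2.4) and the lower bound on $L$.

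For $0\le s\le1$ the domain $\mathcal V_s$ of $\Omega^s$ is independent of $u$, by interpolation. Its dual is written $\mathcal V_{-s}$. Three standard results will be used.

(a) A $C^1$ family of closed semibounded forms $L(u)$ with common domain $\mathcal V_1$ gives a well-posed Cauchy problem for (2.2), with $(\Psi,\Psi')$ continuous in $\mathcal V_1\times\mathcal V_0$ (Lions and Magenes, 1972, ch. 3, §8). By a solution we mean one of this class.

(b) A $C^2$ family of closed semibounded forms $A(u)$ with common domain gives strongly continuous unitary propagators for $iv'=\pm Av$. Orbits starting in the operator domain remain in it and are $C^1$ in norm (Kisyński, 1964).

(c) The semigroup generated by a holomorphic family of closed sectorial forms is holomorphic in the parameter (Kato, 1966, ch. IX, §2).

Operator equations are understood as equations between forms on $\mathcal V_1$, and vector equations are tested against $\mathcal V_1$. Suppose that $v$ is norm continuous and differentiable in this weak sense, and that $g$ is norm differentiable with values in $\mathcal V_1$. Splitting the difference quotient shows that $\langle g,v\rangle$ obeys the Leibniz rule. Taking for $g$ an orbit from (b) gives Duhamel's formula for weak solutions.

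Some identities below contain a fixed form with functions of one self-adjoint operator on its left and right. They are checked on bounded spectral subspaces, where they reduce to scalar identities in the left and right spectral variables $x,y$, and extend by continuity.

## 2.2 The Riccati equation and its local solutions

A first-order equation $i\Psi'=K\Psi$ is compatible with (2.2) if

$$K^2+iK'=L. \tag{2.5}$$

Formal expansion gives $K=M+\rho+(b-\rho^2-i\rho')/2M+\dots$, which is (1.2) up to a c-number phase. Each further order is more singular in $\rho$, so this series cannot be estimated in norm. We expand around $\Omega$ instead.

We first need the regularity of $\Omega$. Fix $u\geq u_1$ and write $L=L(u)$. The resolvent formula for the square root and (2.4) give

$$\Omega(z)-\Omega=\frac2\pi\int_0^\infty dt\;t^2\,\frac{\Omega}{L+t^2}\,B\Big(1+\frac{L}{L+t^2}B\Big)^{-1}\frac{\Omega}{L+t^2}. \tag{2.6}$$

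The factor containing $B$ has norm at most one, and $\frac2\pi\int_0^\infty t^2x^2(x^2+t^2)^{-2}dt=x/2$. Hence (2.6) is a holomorphic family of bounded forms on $\mathcal V_{1/2}$. By (b), there are propagators $P_\pm(u,s)$ for $\pm\Omega$.

Differentiating (2.6) at $z=u$ shows that $\Omega'$ is obtained from $L'$ by the multiplier $(x+y)^{-1}$. Moreover, $\Omega(u)f$ is norm continuous for $f\in\mathcal V_1$, because it is weakly continuous and has a continuous norm.

By (2.4), $L(z)$ is sectorial and $\operatorname{Re}L(z)\ge L/2\ge M^2/4$. The subordination formula

$$e^{-t\Omega(z)}=\int_0^\infty\frac{t\,e^{-t^2/4s}}{2\sqrt\pi\,s^{3/2}}\,e^{-sL(z)}\,ds$$

and (c) show that $e^{-t\Omega(z)}$ is holomorphic, with norm at most $e^{-Mt/2}$. For bounded $Z$ define

$$\mathcal S(Z)=\int_0^\infty e^{-t\Omega(z)}Ze^{-t\Omega(z)}dt,\qquad\|\mathcal S(Z)\|\le\frac{\|Z\|}{M}. \tag{2.7}$$

On the real axis this solves $\Omega\,\mathcal S(Z)+\mathcal S(Z)\,\Omega=Z$.

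The first correction to $\Omega$ is

$$Y_1(z)=-i\int_0^\infty t\,e^{-t\Omega(z)}L'(z)\,e^{-t\Omega(z)}\,dt. \tag{2.8}$$

On the real axis it is obtained from $L'$ by the multiplier $-i(x+y)^{-2}$, so that $\Omega Y_1+Y_1\Omega=-i\Omega'$.

Although $L'$ is unbounded, *$Y_1$ is bounded*. To see this, let $v(t)=e^{-t\Omega(z)}f$ with $f$ in the domain of $L(z)$. Then $\partial_t^2v=L(z)v$, and therefore

$$\partial_t^2\|v\|^2=2\|\partial_tv\|^2+2\operatorname{Re}\langle v,L(z)v\rangle\ge\|\Omega v\|^2 .$$

Multiplying by $t$ and integrating by parts yields

$$\int_0^\infty t\,\|\Omega\, e^{-t\Omega(z)}f\|^2dt\le\|f\|^2. \tag{2.9}$$

This extends to all $f$, and it holds equally for the adjoint semigroup. For $|z-u|<u/12$, Cauchy's estimate gives $\|B'(z)\|\le6/u$. Inserting $L'(z)=\Omega B'(z)\Omega$ in (2.8) and applying the Cauchy–Schwarz inequality, we obtain

$$\|Y_1(z)\|\le 6/u. \tag{2.10}$$

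The integrals (2.8) over compact subsets of $t>0$ are holomorphic and obey the same bound. By Vitali's theorem, $Y_1$ is holomorphic.

Now put $Y_0=0$ and, for $j\ge1$,

$$Y_{j+1}=Y_1-\mathcal S(iY_j'+Y_j^2),\qquad E_j=i(Y_j-Y_{j-1})'+Y_j^2-Y_{j-1}^2 . \tag{2.11}$$

Then $Y_{j+1}-Y_j=-\mathcal S(E_j)$. On the real axis, $K_j=\Omega+Y_j$ satisfies

$$K_j^2+iK_j'-L=E_j. \tag{2.12}$$

The operator $K_j(u)$ is *local*: it depends only on $L$ and its first $j$ derivatives at $u$.

Fix $n\geq1$ and assume that

$$\theta_n\equiv\frac{48n}{Mu}\le\frac12 .$$

Let $D_j$ be the disc around $u$ with radius $\frac u{12}(1-\frac j{2n})$, and let $d_j$ be the supremum of $\|Y_j-Y_{j-1}\|$ on $D_{j-1}$. If $Y_j$ and $Y_{j-1}$ are bounded by $12/u$ there, Cauchy's estimate gives on $D_j$

$$\|E_j\|\le\Big(\frac{24n}u+\frac{24}u\Big)d_j\le M\theta_nd_j .$$

Hence $d_{j+1}\le\theta_nd_j$. Since $d_1\le6/u$, the geometric series reproduces the bound $12/u$ for $Y_{j+1}$. By induction, for $1\le j\le n$ and $|z-u|<u/24$,

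$$\|Y_j-Y_{j-1}\|\le\frac6u\theta_n^{\,j-1},\qquad\|Y_j\|\le\frac{12}u,\qquad\|E_j\|\le\frac{6M}u\theta_n^{\,j}. \tag{2.13}$$

## 2.3 Expanding and contracting solutions

To solve (2.5) exactly, take $n\ge72$ and $u\ge\max(u_1,96n/M)$. Put $K=K_n+W$, where

$$W(u)=-i\int_u^\infty P_-(u,s)\big[E_n+Y_nW+WY_n+W^2\big](s)\,P_+(s,u)\,ds. \tag{2.14}$$

Differentiation between vectors of $\mathcal V_1$ shows that $iW'+\Omega W+W\Omega$ equals minus the square bracket. Together with (2.12), this is (2.5).

We seek $W$ among the families that are strongly continuous together with their adjoints and satisfy

$$\|W(u)\|\le\lambda(u)\equiv\frac{12M}{n}\theta_n^{\,n}=\frac{576}{u}\theta_n^{\,n-1}\le\frac6u. \tag{2.15}$$

By (2.13), the term $E_n$ contributes at most $\lambda/2$ to (2.14). The remaining terms in the bracket vanish at $W=0$ and have Lipschitz constant $36/s$. Since $\lambda\propto u^{-n}$,

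$$\int_u^\infty\frac{36}{s}\lambda(s)\,ds=\frac{36}n\lambda(u)\le\frac12\lambda(u).$$

The right-hand side of (2.14) therefore maps the set (2.15) into itself and is a contraction in the norm $\sup_u\|W\|/\lambda$. Its fixed point gives an exact solution $K=\Omega+Y$ with $\|Y\|\le18/u$.

Decompose $K=R+iJ$ into its Hermitian and anti-Hermitian parts. Then $J$ is bounded, and $R$ is self-adjoint on $\mathcal V_1$ with

$$R\ge M/\sqrt2-18/u\ge M/2 .$$

The same holds for $K_n$ whenever $\theta_n\le1/2$.

The next calculation applies both to $K$, with $E=0$, and to $K_n$, with $E=E_n$. For any solution of (2.2) define

$$\xi=\tfrac12(K^*\Psi+i\Psi'),\qquad\zeta=\tfrac12(K\Psi-i\Psi').$$

The Leibniz rule and $K^2+iK'-L=E$ give

$$i\xi'=K^*\xi-\tfrac12E^*\Psi,\qquad i\zeta'=-K\zeta+\tfrac12E\Psi. \tag{2.16}$$

For $E=0$ these equations decouple. By Duhamel's formula and Gronwall's inequality, each of the conditions $\zeta=0$ and $\xi=0$ is preserved in time. We call the corresponding solutions *expanding* and *contracting*. They obey $i\Psi'=K\Psi$ and $i\Psi'=-K^*\Psi$, respectively. Every solution is a unique sum $\Psi_++\Psi_-$ of the two kinds, with $\Psi_+=R^{-1}\xi$ and $\Psi_-=R^{-1}\zeta$.

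The Klein–Gordon form $\mathcal N(\Psi)=\operatorname{Re}\langle\Psi,i\Psi'\rangle$ is conserved. The two branches are orthogonal with respect to it, and

$$\mathcal N(\Psi_\pm)=\pm\langle\Psi_\pm,R\Psi_\pm\rangle. \tag{2.17}$$

The splitting does not depend on the construction. Indeed,

$$\Omega\Psi-i\Psi'=2\Omega\Psi_--Y\Psi_++Y^*\Psi_- .$$

The $\Psi_\pm$ are bounded by (2.17), and $\|Y\|\to0$. It follows that

$$\lim_{u\to\infty}\|\Omega^{-1/2}(\Omega\Psi-i\Psi')\|^2=4\,|\mathcal N(\Psi_-)|. \tag{2.18}$$

The expanding solutions are precisely those for which this limit vanishes. This is an outgoing-wave condition of the kind proposed by Vilenkin (1988).

In particular, $K$ is independent of $n$ and is defined for $u\ge u_*\equiv\max(u_1,6912/M)$. For any $n\geq1$ we may apply (2.13) and (2.15) with $\max(n+1,72)$ in place of $n$. The result is

$$\|K-K_n\|\le\frac Cu\Big(\frac{Cn}{Mu}\Big)^n\qquad(u\ge u_1,\ Mu\ge Cn). \tag{2.19}$$

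Here and below, $C$ denotes a pure number.

## 2.4 The exact Hamiltonian

Equation (2.17) suggests the operator version of (1.1). Let

$$Q=R^{1/2},\qquad\psi=Q^{-1}\xi,\qquad X=\int_0^\infty e^{-tQ}Je^{-tQ}dt. \tag{2.20}$$

For the exact $K$ and an expanding solution, $\psi=Q\Psi$ and $\|\psi\|^2=\mathcal N(\Psi)$. The operator $X$ is bounded and self-adjoint, and $QX+XQ=J$.

We again keep $E$, and define $\tilde X$ in the same way as $X$, with $\operatorname{Im}E=(E-E^*)/2i$ in place of $J$. The anti-Hermitian part of the Riccati equation is

$$R'=-RJ-JR+\operatorname{Im}E. \tag{2.21}$$

Consequently the derivative $-(R+t^2)^{-1}R'(R+t^2)^{-1}$ of the resolvent is bounded, strongly continuous, and of order $t^{-2}$. We may thus differentiate $Q^{-1}=\frac2\pi\int_0^\infty(R+t^2)^{-1}dt$ strongly. In the spectral variables of $Q$,

$$\frac2\pi\int_0^\infty\frac{dt}{(x^2+t^2)(y^2+t^2)}=\frac1{xy(x+y)},\qquad\frac{x^2+y^2}{xy(x+y)}=\frac1x+\frac1y-\frac2{x+y}.$$

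Therefore

$$(Q^{-1})'=Q^{-1}J+JQ^{-1}-2X-Q^{-1}\tilde XQ^{-1}.$$

When this is combined with the first equation in (2.16), the terms $Q^{-1}JQ\psi$ cancel, leaving

$$i\psi'=(R+iJ-2iXQ)\psi-iQ^{-1}\tilde X\psi-\tfrac12Q^{-1}E^*\Psi. \tag{2.22}$$

For the exact $K$ the last two terms vanish. Using $J=QX+XQ$, we arrive at

$$\boxed{\;i\psi'=H\psi,\qquad H=R+i\,[R^{1/2},X]\;} \tag{2.23}$$

The commutator term equals $iJ-2iXQ$. It is symmetric and bounded relative to $Q$, hence infinitesimally bounded relative to $R=Q^2$. By the Kato–Rellich theorem, $H$ is self-adjoint on $\mathcal V_1$. The map $\psi(u_0)\mapsto\psi(u)$ is an isometry of $\mathcal V_{1/2}$ onto itself in the norm of $\mathcal V_0$. It extends to a unitary operator $U(u,u_0)$.

It remains to continue $U$ to $0<u<u_*$. By (a), the flow of (2.2) is bounded and invertible on $\mathcal V_1\times\mathcal V_0$ for all $u>0$. Conservation of $\mathcal N$ gives the same on the dual space $\mathcal V_0\times\mathcal V_{-1}$, and interpolation gives it on $\mathcal V_{1/2}\times\mathcal V_{-1/2}$.

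In this last space the closures of the two branches at $u_*$ are complementary and $\mathcal N$-orthogonal, and on them $\pm\mathcal N$ is equivalent to the squared norm. The flow preserves these properties. At any $u>0$, expanding data therefore satisfy

$$c(u)\big(\|\Psi\|_{\mathcal V_{1/2}}^2+\|\Psi'\|_{\mathcal V_{-1/2}}^2\big)\le\mathcal N\le\|\Psi\|_{\mathcal V_{1/2}}\|\Psi'\|_{\mathcal V_{-1/2}}$$

with $c(u)>0$. The map $(\Psi,\Psi')\mapsto\Psi\in\mathcal V_{1/2}$ is thus injective with closed range.

If $g\in\mathcal V_{-1/2}$ annihilates that range, the data $(0,g)$ are $\mathcal N$-orthogonal to all expanding data and hence contracting. They also have $\mathcal N=0$, so $g=0$. The map is therefore onto. Now (2.17) defines a positive self-adjoint $R(u)$ with form domain $\mathcal V_{1/2}$, and $\psi=R^{1/2}\Psi$ again evolves unitarily. We have proved the following.

**Result 1.** *For every model (2.3) and every $M>0$, the expanding solutions, defined by the vanishing of the limit (2.18), have positive Klein–Gordon norm. At each $a>0$, the map $\Psi\mapsto\psi=R^{1/2}\Psi$ identifies their completion unitarily with $\mathcal V_0$. For $u\ge u_*$, $\psi$ obeys (2.23) with a self-adjoint Hamiltonian.*

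I add three remarks.

(1) Equation (2.23) is linear. Back reaction enters through the operator $K$, so no expectation values appear and matter is allowed to dominate the expansion.

(2) The operator $R$ is an exact counterpart of the perturbative measure of Chataignier and Krämer (2021). Passing from $\Psi$ to $\psi$ is a polar decomposition, as in the proposal of Wald (1993), who selects the solutions at $a\to0$ instead.

(3) Equation (1.2) governs $\Psi$, whose squared norm is $\langle\psi,R^{-1}\psi\rangle$. Its imaginary term records the change of this instantaneous expectation value. No probability is lost, and the instability of de Sitter space suggested in Kiefer (1994) on the basis of that term does not occur in these models.

# 3 Corrections to all orders

## 3.1 An estimate valid for all states

The exact $K$ refers to $u=\infty$. Let $H_n=R_n+i[Q_n,X_n]$ be the local Hamiltonian obtained by using $K_n$ in (2.20) and (2.23).

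This Hamiltonian has a unitary propagator $U_n$. Indeed, $R_n$ is an analytic family of forms on $\mathcal V_{1/2}$, so (b) applies to it. By (2.21), the operator $Z=Q_n^{-1}(R_nJ_n+J_nR_n)Q_n^{-1}$ is bounded, locally uniformly in $u$. In the spectral variables of $R_n$, the commutator $[Q_n,X_n]$ is obtained from $Z$ by the multiplier

$$\mu(s)=\frac{\tanh(s/4)}{2\cosh(s/2)},\qquad s=\ln\frac xy .$$

Since $\mu$ is a Schwartz function, the commutator is an absolutely convergent Fourier integral of $R_n^{it}ZR_n^{-it}$, and hence bounded. It equals $J_n-2X_nQ_n^{-1}R_n$ on $\mathcal V_1$, so it is strongly continuous. A Dyson series then gives $U_n$.

Take an expanding solution with $\|\psi\|=1$, so that $\|\Psi\|\le\sqrt{2/M}$. Let $\psi_n$ be formed from it with $K_n$. Then

$$\psi_n-\psi=(Q_n-Q)\Psi+\tfrac12Q_n^{-1}(K-K_n)\Psi .$$

Since $R,R_n\ge M/2$, the resolvent formula gives $\|Q_n-Q\|\le\|R_n-R\|/\sqrt{2M}$. Therefore

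$$\|\psi_n-\psi\|\le2\|K-K_n\|/M .$$

By (2.22), $\psi_n$ obeys the Schrödinger equation for $H_n$ with a source of norm at most $(1+\|\psi_n\|)\|E_n\|/M$. We integrate this source using (2.13), and apply (2.19) at both ends.

**Result 2.** *For $n\geq1$, $u_0\ge u_1$ and $Mu_0\ge Cn$,*

$$\sup_{u\ge u_0}\|U(u,u_0)-U_n(u,u_0)\|\le C\Big(\frac{Cn}{Mu_0}\Big)^n. \tag{3.1}$$

*Choosing $n=\lfloor Mu_0/eC\rfloor\geq1$ gives, with another pure number $C$,*

$$\sup_{u\ge u_0}\|U(u,u_0)-U_n(u,u_0)\|\le C\exp\Big(-\frac1C\,\frac{H_0a_0^3}{4\pi G}\Big). \tag{3.2}$$

These are operator norms. The constants do not depend on the energy of the state, the number of modes, or the couplings.

Backscattering is bounded in the same way. If a solution obeys the local condition $i\Psi'=K_n\Psi$ at $u_0$, then $\zeta=\frac12(K-K_n)\Psi$ there. The conserved norm of its contracting part is at most $\|K-K_n\|\,\|Q\Psi\|/M$, evaluated at $u_0$. For the above choice of $n$ this is exponentially small. This proves, for the models (2.3), the suppression inferred by Massar and Parentani (1999).

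## 3.2 Expansion in the gravitational constant

To recover a power series, let $\rho=\sum_\nu u^{-\nu}\rho_\nu$ be independent of $M$. We assume that the $\rho_\nu$ are symmetric and bounded below on a dense subspace $\mathcal D$, which they leave invariant. An example is a finite set of scalar modes with a non-negative polynomial potential, with $\mathcal D$ the Schwartz space. For fixed $u_1$, (2.3) holds once $M$ is large enough.

Call a product $u^{-l}\rho^{(j_1)}\cdots\rho^{(j_s)}$, with integer $l\geq0$, a *word* of weight $l+\sum_i(j_i+1)$. For $g\in\mathcal D$, let $\|g\|_p$ be the sum of the norms of all words of weight $p$ applied to $g$. This quantity depends on $u$.

Equation (2.5), followed by $Q^2=R$ and $QX+XQ=J$, determines formal series in $M^{-1}$ for $K/M$, $Q/\sqrt M$ and $X/\sqrt M$. The first two start with $1$. The coefficient of $M^{-p}$ in each is a combination of words of weight $p$, and the coefficients for $Q$ and $X$ are symmetric. Equation (2.23) then gives a formal series $M+\sum_{j\geq0}M^{-j}h_j$ with symmetric $h_j$ of weight $j+1$. From

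$$K\sim M+\rho+\frac{b-\rho^2-i\rho'}{2M}+\frac{2\rho^3-2b\rho-\rho''+2i(\rho\rho'+\rho'\rho)-ib'}{4M^2}+\dots$$

one finds

$$h_0=\rho,\qquad h_1=\tfrac12(b-\rho^2),\qquad h_2=\tfrac12\rho^3-\tfrac12b\rho-\tfrac14\rho''-\tfrac i8[\rho,\rho']. \tag{3.3}$$

We now estimate the remainder. Fix $N$, and let $Mu$ exceed a constant depending on $N$. Say that an operator $Z$ on $\mathcal D$ is $O_p$ if

$$\|Zg\|\le\text{const}\sum_{q=p}^{p'}M^{-q}\|g\|_q$$

for some finite $p'$. The constant and $p'$ must not depend on $g$, $u$, $M$ or $\rho$. The order rises by $j$ under left multiplication by an operator whose norm is of order $(Mu)^{-j}$. It also rises by $j$ under right multiplication by $M^{-j}$ times a word of weight $j$.

Let $\hat K,\hat Q,\hat X$ be the three formal series truncated after $M^{-N-1}$. Put $n=N+2$, $\partial=M^{-1}d/du$, and $\Delta=K_n/M-\hat K$. Subtracting the Riccati equations for $K_n$ and $\hat K$ gives

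$$\Delta=(1+K_n/M)^{-1}\big[-\Delta(\hat K-1)-i\partial\Delta+\Gamma\big]. \tag{3.4}$$

Here $\Gamma$ consists of $E_n/M^2$ and the truncation error. By (2.13) and Cauchy's estimate, $\partial^j\Gamma$ is $O_{N+2+j}$ for all $j$.

The inverse in (3.4) is holomorphic and bounded by 2 for $|z-u|<u/24$, because $\|(M+\Omega(z))^{-1}\|\le1/M$ and $\|Y_n\|\le M/8$. Applying $\partial^j$ to it therefore gives a norm of order $(Mu)^{-j}$. The same is true of $M\Omega^{-1}$ and $Y_n/M$. The representation

$$K_n/M=(M\Omega^{-1})(L/M^2)+Y_n/M$$

then shows that $\partial^j\Delta$ is $O_j$ for all $j$.

Suppose that $\partial^j\Delta$ is $O_{p+j}$ for all $j$, with $p<N+2$. Differentiating (3.4) gives the same statement with $p+1$ in place of $p$. Hence $\Delta$ is $O_{N+2}$, and by (2.19) so is $K/M-\hat K$. The adjoint Riccati equation gives the corresponding statement for $K^*$, and thus for $R$ and $J$.

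Next let $\Delta_Q=Q/\sqrt M-\hat Q$. It is $O_0$, since $Q/\sqrt M=(\sqrt MQ^{-1})(R/M)$, and it satisfies

$$(1+Q/\sqrt M)\,\Delta_Q=-\Delta_Q(\hat Q-1)+(R/M-\hat Q^2).$$

The last bracket is $O_{N+2}$, so the same induction shows that $\Delta_Q$ is $O_{N+2}$. Finally, $\Delta_X=X/\sqrt M-\hat X$ is $O_0$ and satisfies

$$(1+Q/\sqrt M)\,\Delta_X=-\Delta_X(\hat Q-1)+\big(J/M-\hat Q\hat X-\hat X\hat Q\big)-\Delta_Q\hat X-(X/\sqrt M)\Delta_Q .$$

The last three terms are $O_{N+2}$, and hence so is $\Delta_X$. We insert these results in $H=R+iJ-2iXQ$.

**Result 3.** *For every $N\geq0$ there are numbers $C_N$ and $p_N$, depending on $N$ only, such that for $g\in\mathcal D$, $u\ge u_1$ and $Mu\ge C_N$,*

$$\Big\|\Big(H-M-\sum_{j=0}^NM^{-j}h_j\Big)g\Big\|\le C_N\sum_{p=N+2}^{p_N}M^{1-p}\|g\|_p. \tag{3.5}$$

This also controls states. Suppose that the $C^1$ functions $\chi_j(u)\in\mathcal D$ solve the usual perturbative hierarchy, and let $\chi$ be their sum:

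$$i\chi_j'=\sum_{l=0}^jh_l\chi_{j-l},\qquad\chi=\sum_{j=0}^NM^{-j}\chi_j. \tag{3.6}$$

The defect $i\chi'-(H-M)\chi$ consists of the remainder in (3.5) and of terms $M^{-j-l}h_l\chi_j$ with $j+l>N$ and $l\ge1$. Pairing $\chi$ with exact solutions of (2.23) gives, for large $M$,

$$\big\|e^{iM(u-u_0)}U(u,u_0)\chi(u_0)-\chi(u)\big\|\le\frac{C_N}{M^{N+1}}\sum_{j=0}^N\sum_{p=2}^{p_N}\int_{u_0}^u\|\chi_j(s)\|_p\,ds. \tag{3.7}$$

Two points should be noted.

(1) The right-hand side of (3.7) is computed entirely from quantum theory on the classical background. One can therefore certify the approximation without solving the Wheeler–DeWitt equation.

(2) One cannot ask for convergence in general. Already for $\rho=0$, the expanding solution is $\sqrt u$ times a Hankel function of order zero, and $H=R\propto|\Psi|^{-2}$. The large-argument series for the modulus of that function diverges factorially.

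## 3.3 Application: massless scalar field in de Sitter space

Consider finitely many real modes, with $k>0$, of a massless, minimally coupled field:

$$H_m=\sum_k\Big(\frac{p_k^2}{2a^3}+\frac{ak^2\phi_k^2}2\Big)-E_0(a).$$

We take $E_0$ to be the Bunch–Davies expectation value of the sum. Let $\eta=-1/H_0a$ and $x=k\eta$. In the interaction picture defined by $h_0$,

$$\phi_k=f_kc_k+f_k^*c_k^\dagger,\qquad f_k=\frac{H_0}{\sqrt{2k^3}}(1+ix)e^{-ix},\qquad p_k=a^2\partial_\eta\phi_k,$$

and

$$\rho=\sum_k\frac1{4ka^2}\Big[(1+2ix)e^{-2ix}c_k^2+(1-2ix)e^{2ix}c_k^{\dagger2}+2(1+2x^2)c_k^\dagger c_k\Big]. \tag{3.8}$$

The c-number subtracted from $\rho$ is $\sum_k(1+2x^2)/4ka^2$. It has $\nu=2/3$ and $\nu=4/3$, as allowed in (2.3).

As $u\to\infty$, the coefficients of $\phi_k$ converge, while those of $p_k/a^3$ are of order $a^{-2}$. The operator $\rho^{(j)}$, with the derivatives taken before passing to the interaction picture, therefore has coefficients of order $u^{-j-2/3}$. A word of weight $p$ is a polynomial in $c_k,c_k^\dagger$ with coefficients of order $u^{-2p/3}$. These are *integrable for every $p\ge2$*.

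This applies in particular to all $h_l$ with $l\ge1$. Take initial data in the Schwartz space, which the free evolution preserves. By induction in (3.6), each interaction-picture $\chi_j$ is obtained from these data by polynomials in $c_k,c_k^\dagger$ whose coefficients converge as $u\to\infty$. Hence $\|\chi_j\|_p=O(u^{-2p/3})$, and the integrals in (3.7) converge.

**Result 4.** *At every order in $M^{-1}$, each equal-time correlation function of the $\phi_k$ in the state (3.6) has a finite limit as $a\to\infty$. For all sufficiently large $M$,*

$$\sup_{u\ge u_0}\big\|e^{iM(u-u_0)}U(u,u_0)\chi(u_0)-\chi(u)\big\|\le\frac{\text{const}}{M^{N+1}}. \tag{3.9}$$

*The constant depends on $N$, $H_0$, $u_0$, the modes and the initial data, but not on $M$.*

The first correction can be evaluated explicitly. Let $\chi_0=|0\rangle$. The vacuum component of $\chi_1$ can be taken imaginary, and then only changes the phase. Of the other components, only the two-quantum amplitude $\gamma_k=\langle2_k|\chi_1\rangle$ contributes to $\langle\phi_k^2\rangle$. From (3.8),

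$$\langle2_k|\rho^2|0\rangle=\frac{\sqrt2}{4k^2a^4}(1+2x^2)(1-2ix)e^{2ix},$$

which is independent of the other modes. With $du=H_0^2a^4d\eta$, (3.6) becomes

$$\frac{d\gamma_k}{dx}=\frac{i\sqrt2H_0^2}{8k^3}(1+2x^2)(1-2ix)e^{2ix}.$$

We fix the initial data by the usual $i\epsilon$ prescription, which sets the integration constant to zero:

$$\gamma_k=\frac{\sqrt2H_0^2}{8k^3}\big(-1+3ix+4x^2-2ix^3\big)e^{2ix}.$$

The shift of $\langle\phi_k^2\rangle$ is $2\sqrt2\operatorname{Re}(f_k^2\gamma_k)/M$. Since

$$\operatorname{Re}\big[(1+ix)^2(-1+3ix+4x^2-2ix^3)\big]=-(1+x^2),$$

we obtain, to first order,

$$\langle\phi_k^2\rangle=\frac{H_0^2}{2k^3}(1+k^2\eta^2)\Big(1-\frac{2\pi GH_0^2}{3k^3}\Big). \tag{3.10}$$

Here $k$ refers to unit comoving volume. The relative correction is *independent of time* and of the mode cutoff. Note that (3.10) is the second moment of the first-order distribution. The bound (3.9) compares this distribution with the exact one in total variation.

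Power is suppressed on large scales. Kiefer and Krämer (2012) found the same sign and $k$-dependence after omitting the non-Hermitian term and making a Gaussian ansatz. Neither step is needed here.

There is no conflict with the logarithm of Chataignier and Krämer (2021). Following Brizuela, Kiefer, and Krämer (2016), they insert into the constraint the Hamiltonian of the Mukhanov–Sasaki variable, with frequency squared $k^2-2H_0^2a^2$. It is related to ours by a canonical transformation that uses the classical background, so the two quantum constraints differ at order $M^{-1}$. Their $\rho$ is unbounded below and tends to $-\phi_k^2/2$ per mode, so that $\rho^2$ is not integrable. Result 4 shows that for the minimally coupled field in its original variables, as used in Kiefer (1994), secular growth is absent at every order.

# 4 Discussion

For the models (2.3), the corrected Schrödinger equation is the beginning of the asymptotic expansion of an exact unitary evolution. Unitarity holds for every value of $G$ and down to arbitrarily small scale factors. What requires a large gravitational action is a *local* expression for the Hamiltonian. The exact splitting into expanding and contracting waves refers to the infinite future, and by (3.2) this non-locality has an exponentially small effect.

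The proof depends on the sign of the gravitational kinetic term. Because of that sign, positive matter energy increases $L$ and moves the two branches further apart. Highly excited states therefore do no harm, and the constants can be independent of the matter content. In a molecule, by contrast, electronic excitation removes kinetic energy from the nuclei and eventually produces turning points.

Several questions remain open. Nothing has been proved about the functional Wheeler–DeWitt equation with one constraint at each point of space. There the transverse derivatives give further corrections, related to graviton exchange (Barvinsky and Kiefer, 1998), and (3.10) contains only the part due to the quantised scale factor. The uniformity of (3.1) in the number of modes does not by itself construct a continuum limit. Recollapsing universes and evaporating black holes are not covered by (2.3). Finally, I have not tried to optimise the constant in the exponent of (3.2).
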